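\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\OO}{\mathcal O}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\covol}{covol}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\polylog}{polylog}

\title{A Short Proof that Furthest Pair Requires Quadratic Time\\
in Superconstant Dimension under SETH}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Furthest Pair, Bichromatic Closest Pair, Maximum Inner Product, and Hopcroft's
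problem have truly subquadratic algorithms in each fixed dimension. Saha, Xu, and
Ye recently showed that, under the Strong Exponential Time Hypothesis (SETH), all
four need $n^{2-o(1)}$ time as soon as the dimension tends to infinity. We give a
short proof of their theorem. The original proof stores bits at prime ideals, and
so has to build number fields in which chosen primes split. We store bits at real
embeddings, by rounding a scaled bit vector to a nearby algebraic integer. This
removes the need for split primes, Chebotarev's theorem, class number bounds, CM
fields, and the Sauer--Shelah lemma. The one deep input that remains is the
classical Golod--Shafarevich theorem, in its textbook form.
\end{abstract}

\section{Introduction}

Given $n$ points in $\Z^d$, the Furthest Pair problem asks for two of them at
maximum Euclidean distance. In fixed dimension a closest pair can be found in
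near-linear time \cite{BS76}, but the known algorithms for Furthest Pair take time
$f(d)\cdot n^{2-\Theta(1/d)}$ \cite{Yao82,AESW90}. Running times of this form also
arise for the following problems on two $n$-point sets $A,B\subseteq\Z^d$.
\begin{itemize}
  \item \textit{Bichromatic Closest Pair} \cite{AESW90}: minimize $\|x-y\|_2$ over
  $x\in A$ and $y\in B$.
  \item \textit{Maximum Inner Product} ($\Z$-Max-IP) \cite{Yao82,AESW90}: maximize
  $x\cdot y$ over $x\in A$ and $y\in B$.
  \item \textit{Hopcroft's problem} ($\Z$-OV) \cite{Cha93,Mat93}: decide whether
  $x\cdot y=0$ for some $x\in A$ and $y\in B$.
\end{itemize}

Orthogonal Vectors (OV) is the special case of $\Z$-OV with entries in $\{0,1\}$.
Lower bounds for the problems above start from the following hypothesis, which is
a consequence of SETH \cite{Wil05}.

\begin{definition}[Orthogonal Vectors Hypothesis, OVH]
For each $\delta>0$ there is $c=c(\delta)>0$ such that OV in dimension
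$\lceil c\log n\rceil$ has no $O(n^{2-\delta})$-time algorithm.
\end{definition}

Under OVH, Williams \cite{Wil18} ruled out truly subquadratic algorithms in
dimension $(\log\log n)^{O(1)}$, and Chen \cite{Che20} did so in dimension
$2^{O(\log^* n)}$. Saha, Xu, and Ye \cite{SXY26} reached every constructible
dimension $\omega(1)$ by adapting OpenAI's counterexample to the unit distance
conjecture \cite{Ope26}. Theirs is the only earlier proof that we know of. It uses
most of the machinery of that counterexample and adds several layers to it, which
raises a question:
\begin{center}
\textit{How much number theory does hardness in superconstant dimension need?}
\end{center}
We show that the existence of totally real fields of bounded root discriminant is
enough. Nothing has to be known about their primes, units, or class groups.

\begin{theorem}[\cite{SXY26}; informal version of Theorem~\ref{thm:main}]
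Assuming OVH or SETH, each of Furthest Pair, Bichromatic Closest Pair,
$\Z$-Max-IP, and $\Z$-OV needs $n^{2-o(1)}$ time in any dimension $\omega(1)$.
\end{theorem}

\subsection{Technical Overview}

It suffices to treat $\Z$-OV, which reduces to the other three problems
(Appendix~\ref{app:reductions}). We work in the framework of
\cite{Wil18,Che20,SXY26}. Cut Boolean vectors $x,y$ into $L$ blocks $x_i,y_i$ of
$b$ bits each, and replace every block $a$ by an integer $\alpha(a)$, in such a way
that the value of $\sum_i\alpha(x_i)\alpha(y_i)$ determines whether $x\cdot y=0$.
One call to $\Z$-OV in dimension $L+1$ tests whether a given value occurs. If the
integers $\alpha(a)$ have $O(b\log L)$ bits and $bL=c\log n$, there are only
$n^{O(c\log L/L)}$ values to test, and this exponent is small when $L$ is a large
constant. So the task is to fit $b$ products of bits into one product of
$O(b\log L)$-bit integers.

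\paragraph{Embedding $\{0,1\}^b$ into a lattice.}
The ring of integers of a totally real field of degree $b$ is a lattice
$\Lambda\subseteq\R^b$ that is closed under coordinatewise multiplication. If the
field has discriminant at most $R^b$, then every point of $\R^b$ is within $R$ of a
lattice point \emph{in every coordinate} (Proposition~\ref{prop:covering}). By the
Golod--Shafarevich theorem, $R$ can be an absolute constant. We encode
$a\in\{0,1\}^b$ by a lattice point $u(a)$ near $Ha$, where $H=4RL$. A coordinate of
$z=\sum_i u(x_i)u(y_i)$ then reaches $H^2$ exactly when some $x_i$ and $y_i$ both
have a $1$ in that position.

\paragraph{Embedding the lattice into $\Z$.}
The coordinates of a nonzero point of $\Lambda$ have product at least $1$ in
absolute value. Hence $z$ is determined by $O(b\log L)$ bits of its first
coordinate, and we can take $\alpha(a)$ to be the first coordinate of $u(a)$,
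scaled and rounded.

\paragraph{Making the reduction uniform.}
The algorithm never constructs a number field. For $b\le\frac12\log\log n$ it can
find $\alpha$ by trying all maps. One application of the Chinese Remainder Theorem
then reaches dimension $c\log n$.

\paragraph{Comparison with earlier work.}
In \cite{SXY26} a bit is recorded as a valuation at a prime ideal. The primes come
from Chebotarev's theorem, and a class field tower is modified, by passing to a
quotient of its pro-$3$ Galois group, so that they split. Codewords come from a
class number bound, a pigeonhole argument in the class group of a CM field, and the
Sauer--Shelah lemma. Cancellation between blocks is prevented with two primes per
bit and Fermat's little theorem. Here Proposition~\ref{prop:covering} replaces all
of these steps, and no cancellation can occur because all terms are nonnegative.
The encoding is also smaller: one integer of $O(b\log L)$ bits per block, in place
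of several integers of $O(b\sqrt L\log L)$ bits. Uniformity takes one round of
Chinese remaindering in place of three.

Both proofs take the Golod--Shafarevich theory as given, so ours is not elementary.
We need only an unmodified tower, as constructed in the 1960s. This corresponds to
the case of the construction in \cite[Appendix~A]{SXY26} in which no prime is
prescribed. No result of \cite{SXY26} or \cite{Ope26} is used.

Several of our ideas are borrowed. Passing to $\Z$ through one embedding and the
norm inequality is from \cite{SXY26}, and exhaustive search followed by Chinese
remaindering is from \cite{Che20}. Archimedean places serve as coordinates in
Lenstra's number field codes \cite{Len86}. Rounding a scaled vector to an algebraic
integer, so that products act coordinatewise, is the encoding of Cheon, Kim, Kim,
and Song \cite{CKKS17} for cyclotomic fields. Bounded integers of totally real
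fields of small discriminant were used by Bloom, Sawin, Schildkraut, and Zhelezov
\cite{BSSZ26} for the sum-product problem and, closer to our setting, by Goh and
Hatami \cite{GH26} for the communication complexity of point-line incidence. Towers
of function fields play a similar part in Rubinstein's reduction from OV
\cite{Rub18}. The sources of the covering argument are given in
Appendix~\ref{app:covering}.

\paragraph{Statement on AI use.}
This paper was written by an AI system. Its proofs have not been formally verified.

\section{Preliminaries}

Logarithms are in base $2$, and $[k]=\{1,\dots,k\}$. For $u,v\in\R^b$ we write
$u\cdot v$ for the inner product and $uv=(u_1v_1,\dots,u_bv_b)$ for the
coordinatewise product.

All lattices have full rank. The covolume $\covol(\Lambda)$ of a lattice
$\Lambda\subseteq\R^b$ is the volume of $\R^b/\Lambda$. The dual lattice
$\Lambda^*=\{\xi\in\R^b:\xi\cdot u\in\Z\text{ for all }u\in\Lambda\}$ has covolume
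$1/\covol(\Lambda)$.

From elementary number theory we use the Chinese Remainder Theorem and Chebyshev's
estimate that the interval $(M,2M]$ contains $\Omega(M/\log M)$ primes. Throughout
the paper, $R:=10^4$.

\section{A Simple Local Reduction to \texorpdfstring{$\Z$}{Z}-OV}

We view $x\in\{0,1\}^{bL}$ as a sequence of blocks $x_1,\dots,x_L\in\{0,1\}^b$. For
a map $\alpha:\{0,1\}^b\to\Z$, put
\[
  S_\alpha(x,y):=\sum_{i=1}^L\alpha(x_i)\,\alpha(y_i).
\]
This section proves the following counterpart of \cite[Lemma~3.1]{SXY26}.

\begin{lemma}[Local Reduction]\label{lem:local}
Let $b\ge2$ be a power of two and let $L\ge1$ be an integer. Put $H:=4RL$ and
$M:=H^{8b}$. There are a map $\alpha:\{0,1\}^b\to\{0,\dots,M-1\}$ and a set
$V\subseteq\Z$ such that, for all $x,y\in\{0,1\}^{bL}$:
\begin{enumerate}
  \item (Product Bound) $S_\alpha(x,y)<M$.
  \item (Correctness) $x\cdot y=0$ if and only if $S_\alpha(x,y)\in V$.
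\end{enumerate}
\end{lemma}

\subsection{Number Theory Preliminaries}

A number field $K$ of degree $b$ is \emph{totally real} if its $b$ complex
embeddings $\sigma_1,\dots,\sigma_b$ all take values in $\R$. We write $\OO_K$ for
its ring of integers and $\Delta_K$ for its discriminant. Apart from basic facts
about these objects \cite[Chapters~I and~III]{Neu99}, we use one theorem.

\begin{theorem}[Golod--Shafarevich \cite{GS64}; see \cite{Roq67} for this form]
\label{thm:gs}
Let $F$ be a real quadratic field in which at least eight primes ramify. Then the
$2$-class field tower of $F$ is infinite. That is, $F$ has Galois extensions,
unramified at all finite and infinite places, whose degrees are arbitrarily large
powers of two.
\end{theorem}

We restate what we need in terms of lattices. Number fields do not appear after
this point.

\begin{corollary}\label{cor:lattice}
For every power of two $b\ge2$ there is a lattice $\Lambda\subseteq\R^b$ such that
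\begin{enumerate}[label=(\roman*)]
  \item $uv\in\Lambda$ for all $u,v\in\Lambda$;
  \item $\prod_{j=1}^b|u_j|\ge1$ for all nonzero $u\in\Lambda$;
  \item $\covol(\Lambda)^2\le R^b$.
\end{enumerate}
\end{corollary}

\begin{proof}
Let $F=\Q(\sqrt{2\cdot3\cdot5\cdot7\cdot11\cdot13\cdot17\cdot19})$, which has
$\Delta_F=4\cdot9699690<R^2$. Take an extension $E/F$ as in Theorem~\ref{thm:gs} of
degree at least $b/2$. The $2$-group $\Gal(E/F)$ has a subgroup of index $b/2$. Its
fixed field $K$ has degree $b$ over $\Q$ and is unramified over $F$ at all places.
Hence $K$ is totally real and $\Delta_K=\Delta_F^{b/2}\le R^b$.

Let $\Lambda$ be the image of $\OO_K$ under $(\sigma_1,\dots,\sigma_b)$. Then (i)
holds because $\OO_K$ is a ring, (ii) because the norm of a nonzero algebraic
integer is a nonzero integer, and (iii) because $\covol(\Lambda)^2=\Delta_K$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:local}}

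The codewords are supplied by the next proposition, whose short and self-contained
proof is in Appendix~\ref{app:covering}.

\begin{proposition}[Covering]\label{prop:covering}
Let $\Lambda\subseteq\R^b$ be a lattice satisfying (i)--(iii). For every
$t\in\R^b$ there is $u\in\Lambda$ with $\|u-t\|_\infty\le R$.
\end{proposition}

\begin{proof}[Proof of Lemma~\ref{lem:local}]
Take $\Lambda$ from Corollary~\ref{cor:lattice}. For each $a\in\{0,1\}^b$,
Proposition~\ref{prop:covering} with $t_j=Ha_j+R$ gives $u(a)\in\Lambda$ such that
\[
  Ha_j\le u(a)_j\le Ha_j+2R\qquad\text{for all }j\in[b].
\]
In particular $0\le u(a)_j<2H$. Define
\[
  z(x,y):=\sum_{i=1}^Lu(x_i)\,u(y_i),\qquad
  N:=H^{3b},\qquad
  \alpha(a):=\lfloor N\,u(a)_1\rfloor .
\]
By (i), $z(x,y)$ lies in $\Lambda$. Its coordinates lie in $[0,H^3]$, because
$4LH^2\le H^3$. For real $s,s'\ge0$ we have
$0\le ss'-\lfloor s\rfloor\lfloor s'\rfloor\le s+s'$. Summing this over the $L$
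blocks gives
\begin{equation}\label{eq:round}
  0\le N^2z(x,y)_1-S_\alpha(x,y)\le 4LHN\le NH^2 .
\end{equation}
Thus $S_\alpha(x,y)\le N^2H^3=H^{6b+3}<M$, which is the product bound. Also
$0\le\alpha(a)<2HN<M$.

Let $V:=\{S_\alpha(x,y):x\cdot y=0\}$. For correctness, suppose that $x\cdot y=0$
and $x'\cdot y'>0$. We must show that $S_\alpha(x,y)\ne S_\alpha(x',y')$. Write
$z=z(x,y)$ and $z'=z(x',y')$.

Choose $j\in[b]$ such that some blocks $x'_i$ and $y'_i$ both have a $1$ in
position $j$. That pair contributes at least $H^2$ to $z'_j$ and all other terms
are nonnegative, so $z'_j\ge H^2$. In each term of $z_j$, one factor is at most
$2R$ and the other is less than $2H$, so $z_j<4RLH=H^2$. Hence $z-z'$ is a nonzero
point of $\Lambda$. Its coordinates have absolute value at most $H^3$, so (ii)
gives
\[
  N^2\,|z_1-z'_1|\ge N^2H^{-3(b-1)}=NH^3 .
\]
By \eqref{eq:round}, $|S_\alpha(x,y)-S_\alpha(x',y')|\ge NH^3-NH^2>0$.
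\end{proof}

\section{\texorpdfstring{$\Z$}{Z}-OV Lower Bound via a Uniform Reduction}

Lemma~\ref{lem:local} only asserts that $\alpha$ exists. We therefore use it with
blocks short enough for exhaustive search, and combine many copies of it as in
\cite{Che20}.

\begin{proposition}[Reduction to Constant Dimension]\label{prop:reduction}
For all constants $c,\eps>0$ there are an integer $L$ and a deterministic
$n^{1+\eps+o(1)}$-time algorithm that does the following for all large $n$. Given
an OV instance with $n$ vectors per side in dimension $d=\lceil c\log n\rceil$, it
outputs at most $n^\eps$ instances of $\Z$-OV, each with $n$ vectors per side,
dimension $L+1$, and entries of absolute value at most $n^\eps$. The input has an
orthogonal pair if and only if one of the outputs does.
\end{proposition}

\begin{proof}
Fix a constant $L$ so large that $H=4RL$ satisfies $18c(\log H)/L<\eps$. Let $b$ be
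the power of two with
\[
  \tfrac14\log\log n<b\le\tfrac12\log\log n,
\]
and put $M:=H^{8b}$ and $k:=\lceil d/(bL)\rceil$. Then
$\log^2n\le M\le\polylog n$ and $k=O(\log n)$.

\paragraph{Finding the local reduction.}
Go through all maps $\alpha:\{0,1\}^b\to\{0,\dots,M-1\}$, and evaluate $S_\alpha$
on all pairs of vectors in $\{0,1\}^{bL}$. Stop when all values are below $M$ and
no orthogonal pair shares its value with a nonorthogonal pair. Let $V$ be the set
of values of orthogonal pairs. The search succeeds by Lemma~\ref{lem:local}. There
are $M^{2^b}\le M^{\sqrt{\log n}}=n^{o(1)}$ maps and $4^{bL}\le(\log n)^L$ pairs,
so it takes time $n^{o(1)}$.

\paragraph{Combining $k$ copies.}
By Chebyshev's estimate, for large $n$ there are distinct primes
$p_1,\dots,p_k\in(M,2M]$. Find them by trial division, and let $P$ be their
product. Pad each $x\in\{0,1\}^d$ with zeros to length $kbL$, and cut it into
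pieces $x^{(1)},\dots,x^{(k)}\in\{0,1\}^{bL}$. Use the Chinese Remainder Theorem to
define $\Phi(x)\in\{0,\dots,P-1\}^L$ by
\[
  \Phi(x)_i\equiv\alpha\bigl(x^{(h)}_i\bigr)\pmod{p_h}
  \qquad\text{for all }i\in[L],\ h\in[k].
\]
Since $0\le S_\alpha<M<p_h$, the remainder of $\Phi(x)\cdot\Phi(y)$ modulo $p_h$ is
exactly $S_\alpha(x^{(h)},y^{(h)})$. Moreover, $x\cdot y=0$ if and only if
$x^{(h)}\cdot y^{(h)}=0$ for all $h$. Therefore
\begin{equation}\label{eq:global}
  x\cdot y=0\quad\Longleftrightarrow\quad\Phi(x)\cdot\Phi(y)\in V',
\end{equation}
where $V'$ is the set of integers $0\le v<LP^2$ with $(v\bmod p_h)\in V$ for all
$h\in[k]$. On input $A,B$, output for each $v\in V'$ the instance
\[
  \{(\Phi(x),v):x\in A\},\qquad\{(\Phi(y),-1):y\in B\}.
\]
Its inner products are the numbers $\Phi(x)\cdot\Phi(y)-v$, so the reduction is
correct by \eqref{eq:global}. Both sets have $n$ elements: for any two distinct
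Boolean vectors some standard basis vector is orthogonal to just one of them, so
\eqref{eq:global} makes $\Phi$ injective.

\paragraph{Size and time.}
Since $2M\le H^{9b}$ and $bk\le d/L+b$, for large $n$ we have
\[
  LP^2\le L\,H^{18bk}\le n^{18c(\log H)/L+o(1)}\le n^\eps .
\]
This bounds both the number of instances and their entries. Evaluating $\Phi$ once,
or testing one integer for membership in $V'$, takes $\polylog n$ time. The total
time is therefore $n^{1+\eps+o(1)}$.
\end{proof}

\subsection{Hardness in Superconstant Dimension}

The following statement contains \cite[Theorem~4.7]{SXY26} and its geometric
consequences. That theorem also assumes that $D$ is constructible, which we will
not use.

\begin{theorem}[Main Theorem]\label{thm:main}
Suppose that OVH or SETH holds, and let $D(n)=\omega(1)$ and $\delta>0$. No
$O(n^{2-\delta})$-time algorithm solves $\Z$-OV for two sets of $n$ vectors that
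have dimension at most $D(n)$ and $O(\log n)$-bit entries. The same holds for
$\Z$-Max-IP, Bichromatic Closest Pair, and Furthest Pair.
\end{theorem}

\begin{proof}
SETH implies OVH, so assume OVH. We may take $\delta<1$. Suppose that there is such
an algorithm for $\Z$-OV. Apply Proposition~\ref{prop:reduction} with
$\eps=\delta/2$ and the constant $c=c(\delta/3)$ of OVH. For large $n$, the
resulting instances have dimension $L+1\le D(n)$ and entries of at most $\log n$
bits, so the algorithm applies to each of them. This solves OV in dimension
$\lceil c\log n\rceil$ in time
\[
  n^{1+\delta/2+o(1)}+n^{\delta/2}\cdot O(n^{2-\delta})=O(n^{2-\delta/2}),
\]
contrary to the choice of $c$. (For the randomized version of OVH, repeat each call
$O(\log n)$ times. The total time is still $O(n^{2-\delta/3})$.)

For the other three problems, first apply Lemma~\ref{lem:geometry} to each
instance. The dimension remains constant and the entries still have $O(\log n)$
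bits, so the same argument applies.
\end{proof}

\appendix

\section{A Tool from the Geometry of Numbers}\label{app:covering}

Proposition~\ref{prop:covering} is a transference bound in the spirit of
Banaszczyk \cite{Ban93}: a lattice has no large holes if its dual has no short
vectors. We use Cheng's argument relating the diameter of a manifold to its first
Laplace eigenvalue \cite{Che75}, with cubes in place of balls. Navon and
Samorodnitsky \cite{NS09} argue similarly for binary codes. See \cite{BCDHM25} for
more on covering radii of rings of integers.

\begin{proof}[Proof of Proposition~\ref{prop:covering}]
We first show that the dual has no short vectors. Let $\xi\in\Lambda^*$ be nonzero.
For $u,v\in\Lambda$ we have $(\xi u)\cdot v=\xi\cdot(uv)\in\Z$ by (i), so
$u\mapsto\xi u$ maps $\Lambda$ into $\Lambda^*$. This map is injective, since by
(ii) a nonzero $u\in\Lambda$ has no zero coordinate. Its image $\xi\Lambda$
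therefore has finite index in $\Lambda^*$, and
\[
  \covol(\Lambda)\prod_{j=1}^b|\xi_j|=\covol(\xi\Lambda)\ge\covol(\Lambda^*)
  =\frac1{\covol(\Lambda)} .
\]
So $\prod_j|\xi_j|\ge R^{-b}$ by (iii), and the AM--GM inequality gives
\begin{equation}\label{eq:dual}
  \|\xi\|_2^2\ge b/R^2\qquad\text{for all nonzero }\xi\in\Lambda^* .
\end{equation}

Next we place a bump at each lattice point. Let $\psi(s):=\cos^3(\pi s/R)$ for
$|s|\le R/2$, and $\psi(s):=0$ otherwise. This function is nonnegative and twice
continuously differentiable. Since $(\cos^3)''=6\cos\sin^2-3\cos^3$, it satisfies
$-\psi''\le(3\pi^2/R^2)\,\psi$. For $w\in\R^b$, define the locally finite sum
\[
  g(w):=\sum_{u\in\Lambda}\ \prod_{j=1}^b\psi(w_j-u_j).
\]
The function $g$ is $\Lambda$-periodic, nonnegative, not identically zero, and
supported on $\Lambda+[-R/2,R/2]^b$. Applying the inequality for $\psi''$ in each
coordinate shows that its Laplacian satisfies $-\nabla^2g\le(3\pi^2b/R^2)\,g$.

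Suppose now that $\|u-t\|_\infty>R$ for all $u\in\Lambda$. Then $g(w)$ and $g(w-t)$
have disjoint supports. So $f(w):=g(w)-g(w-t)$ is not identically zero, and at
every point
\begin{equation}\label{eq:pointwise}
  -f\,\nabla^2f\le\frac{3\pi^2b}{R^2}\,f^2 .
\end{equation}
Expand $f$ in the characters $e^{2\pi i\,\xi\cdot w}$, $\xi\in\Lambda^*$, of the
torus $\R^b/\Lambda$ with its uniform probability measure. We have
$\widehat f(0)=0$, because $f$ is the difference of two translates of one function.
Parseval's identity and \eqref{eq:dual} give
\[
  \int-f\,\nabla^2f=\sum_{\xi\ne0}4\pi^2\|\xi\|_2^2\,|\widehat f(\xi)|^2
  \ge\frac{4\pi^2b}{R^2}\int f^2 .
\]
Since $\int f^2>0$, this contradicts \eqref{eq:pointwise}.
\end{proof}

\section{Reductions from \texorpdfstring{$\Z$}{Z}-OV}\label{app:reductions}

These reductions are due to Williams \cite{Wil18} and Chen \cite{Che20}; see also
\cite[Appendix~B]{SXY26}. We include a version with integer coordinates.

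\begin{lemma}\label{lem:geometry}
For fixed $r$, an instance of $\Z$-OV in dimension $r$ with $O(\log n)$-bit entries
reduces in time $n\polylog n$ to one instance of any of $\Z$-Max-IP, Bichromatic
Closest Pair, or Furthest Pair. The new instance has $\Theta(n)$ points, dimension
at most $r^2+3$, and $O(\log n)$-bit integer entries.
\end{lemma}

\begin{proof}
It suffices to find $x\in A$ and $y\in B$ minimizing
$(x\cdot y)^2=(x\otimes x)\cdot(y\otimes y)$. For $\Z$-Max-IP, use the vectors
$x\otimes x$ and $-y\otimes y$.

For the other two problems, let $G:=1+\max_{x\in A\cup B}\|x\|_2^2$ and
$\lambda:=2G$. Put
$s(x):=\bigl\lfloor\lambda\sqrt{G^2-\|x\|_2^4}\bigr\rfloor$ and
\[
  p(x):=(\lambda\,x\otimes x,\ s(x),\ 0),\qquad
  q_\pm(y):=(\pm\lambda\,y\otimes y,\ 0,\ s(y)).
\]
Without the floor, each of these points would have squared norm $\lambda^2G^2$. The
floor lowers this by less than $2\lambda G=\lambda^2$. Hence
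\[
  \left\lceil\frac{\|p(x)-q_\pm(y)\|_2^2}{2\lambda^2}\right\rceil
  =G^2\mp(x\cdot y)^2 .
\]
So a closest pair between $p(A)$ and $q_-(B)$ minimizes $(x\cdot y)^2$, and so does
a furthest pair between $p(A)$ and $q_+(B)$.

To obtain a Furthest Pair instance on a single set, append the coordinate $0$ to
each $p(x)$ and the coordinate $3\lambda G$ to each $q_+(y)$. This adds
$9\lambda^2G^2$ to every squared distance between the two sides. Squared distances
within one side are at most $4\lambda^2G^2$, so a furthest pair of the union has
one point on each side.
\end{proof}

\end{document}
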